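\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\ca}{\mathcal A}
\newcommand{\SA}{S^r_\theta\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp bounds in weighted Wiener spaces]{Sharp bounds for best $m$-term approximation and sampling recovery in weighted Wiener spaces}
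\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of best $m$-term trigonometric approximation of weighted Wiener spaces with mixed smoothness in the uniform norm, in every dimension $d\ge2$. This closes the gap of $\sqrt{\log m}$ in a theorem of Moeller, Stasyuk and T.~Ullrich. The bounds hold in $L_q$ uniformly in $2\le q\le\infty$ and carry over to Besov and Sobolev spaces. We also find the exact order of $L_2$ recovery from iid uniform samples. For a wide range of parameters these samples need no logarithmic oversampling, which leads to sharp bounds for the non-linear sampling widths.
\end{abstract}

\maketitle

\section{Introduction}

Sparse trigonometric approximation in the uniform norm controls the error of non-linear sampling recovery, as shown by Jahn, T.~Ullrich and Voigtlaender \cite{JUV}. A model case for both problems is given by the weighted Wiener spaces $\SA$ on the $d$-torus, see Definition \ref{def:W}. For these spaces we always assume $0<\theta\le\infty$ and $r>(1-1/\theta)_+$. Errors are measured in $L_q$, $2\le q\le\infty$, and we put
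\[
a:=r+\frac1\theta-\frac12>\frac12,\qquad b:=\frac12-\frac1q .
\]

Isotropic classes of this kind were treated by DeVore and Temlyakov \cite{DT}, see Shidlich \cite{Sh} for recent extensions. In the mixed case, Moeller, Stasyuk and T.~Ullrich \cite[Theorem 4.1]{MSU} found the order of the best $m$-term widths for each fixed $q<\infty$. For $q=\infty$ and $d\ge2$ they obtained
\begin{equation}\label{old}
m^{-a}(\log m)^{(d-1)r}\lesssim\sigma_m(\SA)_{L_\infty}\lesssim m^{-a}(\log m)^{(d-1)r+\frac12}.
\end{equation}
Our first result, Theorem \ref{main}, closes this gap for all admissible parameters. For $d\ge2$ it gives
\[
\sigma_m(\SA)_{L_q}\asymp\min\{q,\log m\}^{1/2}\,m^{-a}(\log m)^{(d-1)r},\qquad 2\le q\le\infty,
\]
with constants independent of $q$. Corollary \ref{besov} does the same for Besov and Sobolev spaces.

Bilyk, Neumayer and T.~Ullrich \cite{BNU} recently solved the small ball problem for the Brownian sheet. They showed that the factor $\sqrt{\log m}$ is necessary for entropy and Kolmogorov numbers of mixed smoothness classes in $L_\infty$, see also Malykhin and Temlyakov \cite{MT}. For $d=2$ see Temlyakov \cite{Te95}. The usual covering argument does not transfer such bounds to $\sigma_m$ without loss. An approximant may use frequencies far outside the hyperbolic cross, which can be chosen in $\exp(cm\log m)$ ways, and the projections onto the crosses are not uniformly bounded in $L_\infty$. For $d\ge3$ we deal with these frequencies by estimating the Fourier coefficients of the exponential of a Gaussian field. For $d=2$ this estimate is too weak, and we combine random Riesz products with a shattering argument.

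For the sampling widths, \cite[Corollary 6.2]{MSU} states
\begin{equation}\label{oldsamp}
\varrho_m(\SA)_{L_q}\lesssim m^{-(a-b)}(\log m)^{(d-1)r+3(a-b)} .
\end{equation}
Adcock, Brugiapaglia and Gupta \cite{ABG} refined the underlying recovery guarantee, and Moeller \cite{Mo} proved lower bounds via Gelfand numbers. The number $3$ in \eqref{oldsamp} comes from the restricted isometry property. Better estimates for that property, such as those of Burstein, Iosevich and Krause \cite{BIK1}, can reduce it but cannot remove it, since sparsity $n$ requires at least $cn\log n$ iid samples.

Our second result, Theorem \ref{iid}, replaces $3$ by $(1-(d-1)r/a)_+\le1$ and shows that this is optimal for iid uniform points and $q=2$. In particular, Corollary \ref{widths} gives
\[
\varrho_m(\SA)_{L_2}\asymp m^{-a}(\log m)^{(d-1)r}\qquad\text{if }(d-2)r\ge\frac1\theta-\frac12 .
\]
For $\theta\ge2$ this order follows from the work of Dolbeault, Krieg and M.~Ullrich \cite{DKU}, with specially selected points. For $\theta<2$ it appears to be new. Corollary \ref{widths} also gives the order for $\theta\le2$ and $q>2$. For $d\ge3$ and large $r$ this settles the case $2<q<\infty$, posed as an open problem in \cite{Mo}. Proposition \ref{cube} shows that the last display is false for $\theta<2$ and small $r$. We do not determine the exact order of $\varrho_m$ when $(d-2)r<1/\theta-1/2$.

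\medskip
{\bf Notation.} We write $e_\bk(\bx)=\exp(2\pi\mathrm i\bk\bx)$, $\|\cdot\|_q=\|\cdot\|_{L_q(\T^d)}$ and $\langle f,g\rangle=\int f\bar g$, where $\T=\mathbb R/\Z$. The space of polynomials with frequencies in $U$ is $\mathcal T(U)$, and $P_U$ is the orthogonal projection onto it. Further, $\#A$ is cardinality, $|A|$ is Lebesgue measure, $|\bs|=s_1+\dots+s_d$ and $1/p+1/p'=1$. The $\gamma_k$ are independent real standard Gaussian variables. The relations $\lesssim$ and $\asymp$ are meant for sufficiently large $m$ or $n$. Their constants, and the constants $c,C>0$, may depend on $d$ and on the parameters of the spaces. They depend on $q$ only in Corollary \ref{widths}.

\section{Weighted Wiener spaces and dyadic blocks}

\begin{defi}\label{def:W}
For $r\ge0$ and $0<\theta\le\infty$, the space $\SA$ consists of all $f\in L_1(\T^d)$ with
\[
\|f\|_{\SA}:=\big\|(\omega_\bk^r\hat f(\bk))_{\bk\in\Z^d}\big\|_{\ell_\theta}<\infty,\qquad \omega_\bk:=\prod_{i=1}^d(1+|k_i|).
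\]
The Wiener algebra is $\ca:=S^0_1\ca$.
\end{defi}

Let $I_0=\{0\}$ and $I_s=\{k\in\Z:2^{s-1}\le|k|<2^s\}$ for $s\in\N$. For $\bs\in\N_0^d$ put $I_\bs=I_{s_1}\times\dots\times I_{s_d}$ and $f_\bs=P_{I_\bs}f$. The hyperbolic layer $Q_j=\bigcup_{|\bs|=j}I_\bs$ has $N_j\asymp2^j(j+1)^{d-1}$ elements, and $2^{j-d}\le\omega_\bk\le2^j$ on $Q_j$.

\begin{defi}
For $1<p<\infty$, the Besov and Sobolev spaces with mixed smoothness are given by
\[
\|f\|_{S^r_{p,\theta}B}=\big\|(2^{r|\bs|}\|f_\bs\|_p)_\bs\big\|_{\ell_\theta},\qquad
\|f\|_{S^r_pW}=\Big\|\Big(\sum_\bs4^{r|\bs|}|f_\bs|^2\Big)^{1/2}\Big\|_p .
\]
\end{defi}

Let $Sf=(\sum_\bs|f_\bs|^2)^{1/2}$. The Littlewood--Paley inequality $\|f\|_4\lesssim\|Sf\|_4$, see \cite{DTU}, implies
\begin{equation}\label{LP}
\|f\|_4^4\lesssim\|Sf\|_\infty^2\|f\|_2^2 .
\end{equation}

\section{The widths}

Let $\mathcal F\hookrightarrow C(\T^d)$ be a quasi-Banach space.

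\begin{defi}[Best $m$-term width]
Let $\Sigma_m$ be the set of trigonometric polynomials with at most $m$ frequencies. We put $\sigma_m(f)_{L_q}=\inf_{g\in\Sigma_m}\|f-g\|_q$ and $\sigma_m(\mathcal F)_{L_q}=\sup_{\|f\|_{\mathcal F}\le1}\sigma_m(f)_{L_q}$.
\end{defi}

\begin{defi}[Sampling width and radius]
With $\bX=(\bx^1,\dots,\bx^m)$ denoting $m$ points of $\T^d$, we put
\begin{align*}
\varrho_m(\mathcal F)_{L_q}&=\inf_{\bX}\ \inf_{R:\C^m\to L_q}\ \sup_{\|f\|_{\mathcal F}\le1}\|f-R(f|_\bX)\|_q,\\
\rad(\bX,\mathcal F)_{L_q}&=\sup\{\|f\|_q:\ \|f\|_{\mathcal F}\le1,\ f|_\bX=0\}.
\end{align*}
\end{defi}

No map $R$ distinguishes $f$ from $-f$ if $f|_\bX=0$. Conversely, returning any interpolant from the unit ball gives an error of at most a constant times the radius. Hence the radius is equivalent to the optimal error of recovery from $\bX$, and $\varrho_m\asymp\inf_\bX\rad$.

\section{Best $m$-term approximation widths in $L_q$ and $L_\infty$}

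\begin{theorem}\label{main}
Let $d\ge2$, $0<\theta\le\infty$ and $r>(1-1/\theta)_+$. Then, uniformly in $2\le q\le\infty$,
\[
\sigma_m(\SA)_{L_q}\asymp\min\{q,\log m\}^{1/2}\,m^{-(r+\frac1\theta-\frac12)}(\log m)^{(d-1)r}.
\]
\end{theorem}

Throughout this section let
\[
Q=\bigcup_{\bs\in\N^d,\,|\bs|=n}I_\bs,\qquad D=\binom{n-1}{d-1}\asymp n^{d-1},\qquad N=\#Q=2^nD .
\]
Our fooling functions are $f_\eps=\sum_{\bk\in Q}\eps_\bk e_\bk$ with $\eps\in\{\pm1\}^Q$.

\begin{prop}\label{signs}
Let $d\ge2$, $2\le q\le n$ and $m\le N/32$. If $\mathcal E\subset\{\pm1\}^Q$ has at least $2^{N-1}$ elements, then $\max_{\eps\in\mathcal E}\sigma_m(f_\eps)_{L_q}\gtrsim\sqrt{qN}$.
\end{prop}

\subsection{Three auxiliary lemmas}
Let $G$ be the real centered Gaussian field on $\T^d$ with covariance $\Gamma(\bx-\by)$, where $\Gamma=N^{-1}\sum_{\bk\in Q}e_\bk$. The exponential of such a field and a correlation count like \eqref{Gamma} are used in \cite[Section 2]{BNU} to bound the variance of a spatial average. Here we need all Fourier coefficients of the exponential.

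\begin{lem}\label{wick}
For $d\ge3$ and $2\le q\le n$ we have
\[
\E\sup\{|\langle u,G\rangle|:u\in\Sigma_{2N},\ \|u\|_q\le1\}\lesssim q^{-1/2}.
\]
\end{lem}

\begin{proof}
For $\mathbf t\in\N^d$ consider the set where $2^{-t_i-1}<|x_i|\le2^{-t_i}$ for all $i$. Its measure is $2^{-n-h}$ with $h=|\mathbf t|-n$. Since $|\sum_{k\in I_s}e_k(x)|\le\min\{2^s,1/|x|\}$, on this set
\[
|\Gamma|\le2^dD^{-1}\sum_{|\bs|=n}2^{-l(\bs)},\qquad l(\bs)=\sum_i(s_i-t_i)_+ .
\]
We have $l(\bs)\ge(-h)_+$ and $\sum_i|s_i-t_i|=2l(\bs)+h$. So each value $l$ occurs at most $(4l+2|h|+1)^{d-1}$ times, and
\begin{equation}\label{Gamma}
|\Gamma|\lesssim D^{-1}(1+|h|)^{d-1}2^{-(-h)_+}.
\end{equation}
As $|\Gamma|\le1$, also $|\Gamma|\le|\Gamma|^{1/(d-1)}\lesssim(1+|h|)/n$. Let $\beta^2=\eta q$, where $\eta=\eta(d)\le1$ is so small that $\exp(6\beta^2|\Gamma|)\le2^{(1+|h|)/2}$. For $\Phi=\exp(3\beta^2\Gamma)-1-3\beta^2\Gamma$, the bound $|e^y-1-y|\le y^2e^{|y|}$ gives
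\begin{equation}\label{Phi}
\|\Phi\|_2^2\lesssim\frac{\beta^8}{D^4}\sum_{h\in\Z}(n+|h|)^{d-1}2^{-n-h}(1+|h|)^{4(d-1)}2^{-4(-h)_++|h|/2}\lesssim\frac{\beta^8}{D^2N}.
\end{equation}

Write $\mu:=\exp(\beta G-\beta^2/2)=1+\beta G+R_\beta$. The Ornstein--Uhlenbeck operator with correlation $1/\sqrt3$ maps $R_{\sqrt3\beta}$ to $R_\beta$. By Nelson's theorem \cite{Ne} it is a contraction from $L_2$ to $L_4$ of the Gaussian measure. The field $R_{\sqrt3\beta}$ has covariance $\Phi(\bx-\by)$. Therefore
\[
\E\sum_\bk|\hat R_\beta(\bk)|^4\le\sum_\bk\big(\E|\hat R_{\sqrt3\beta}(\bk)|^2\big)^2=\sum_\bk\hat\Phi(\bk)^2=\|\Phi\|_2^2 .
\]
For $u$ as in the statement, $\|\hat u\|_{\ell_{4/3}}\le(2N)^{1/4}\|u\|_2\le(2N)^{1/4}$, and so
\[
\beta|\langle u,G\rangle|\le\|\mu\|_{q'}+1+(2N)^{1/4}\|\hat R_\beta\|_{\ell_4}.
\]
Here $\E\|\mu\|_{q'}\le\exp(\beta^2(q'-1)/2)\le e$. By \eqref{Phi}, the last term has expectation at most $C\beta^2D^{-1/2}$. This is bounded because $\beta^2\le n$ and $d\ge3$.
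\end{proof}

The other two lemmas serve the case $d=2$. The first passes from entropy to a shattered set, in the spirit of Mendelson and Vershynin \cite{MV}.

\begin{lem}\label{shatter}
Let $s\in\N$, $H\ge1$ and $\#U\le se^H$. Let $W$ be a finite set of $s$-sparse vectors in the unit ball of $\ell_2(U)$ which cannot be partitioned into at most $e^{s/H}$ sets of diameter at most $1/2$. Then there is a set $\Lambda$, contained in the support of some element of $W$, such that
\[
\E\max_{w\in W}\Big|\sum_{k\in\Lambda}\gamma_kw_k\Big|\ge c\sqrt s\,H^{-4}
\]
with an absolute constant $c>0$.
\end{lem}

\begin{proof}
Let $t=1/(16\sqrt s)$ and $P=\lceil KH^2\rceil$, with an absolute constant $K$ fixed below. Some $w\in W$ has a coordinate of modulus at least $1/(4\sqrt s)$. If $e^{s/(2H)}<P$, then $s\le CH^2$ and this coordinate alone suffices. So assume $e^{s/(2H)}\ge P$.

Let $\zeta$ range over $\{\pm1,\pm\mathrm i\}$. For each $w$ choose $\alpha\in\{0,1/P,\dots,1-1/P\}$ such that at most $4s/P$ of the numbers $\re(\zeta w_k)$ are closer than $t/(2P)$ to one of the thresholds $(h+\alpha)t$, $h\in\N$. Put
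\[
E(w)=\{(k,\zeta,h):\re(\zeta w_k)>(h+\alpha)t\}.
\]
If $w,w'$ have the same $\alpha$ and the same set $E$, the real and imaginary parts of their coordinates differ by at most $4t$. Then $\|w-w'\|_{\ell_2}\le8t\sqrt s=1/2$. So some $\alpha$ gives a family of at least $e^{s/H}/P\ge e^{s/(2H)}$ different sets $E(w)$.

By Pajor's form of the Sauer--Shelah lemma \cite{Pa}, a finite family shatters at least as many sets as it has members. A shattered set lies in some $E(w)$ and contains each pair $(k,\zeta)$ at most once. Hence it has at most $2s$ elements, and its entries $h$ satisfy $\sum h\le\sum h^2\le t^{-2}=256s$. If $v$ is the largest size of a shattered set, then
\[
e^{s/(2H)}\le\sum_{i\le v}\binom{4\#U}{i}\binom{256s}{i}\le\Big(\frac{4e^{H+1}s}{v}\Big)^v\Big(\frac{256es}{v}\Big)^v .
\]
This forces $v\ge c_0s/H^2$, where $c_0$ does not depend on $K$. Take $K=32/c_0$. Passing to a subset with a common $\zeta$, we get a shattered set $\{(k,\zeta,h_k):k\in\Lambda\}$ with $\#\Lambda\ge8s/P$. For each $\eps\in\{\pm1\}^\Lambda$ there is thus $w\in W$ for which all terms of the following sum are non-negative and
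\[
\sum_{k\in\Lambda}\eps_k\big(\re(\zeta w_k)-(h_k+\alpha)t\big)\ge\Big(\#\Lambda-\frac{4s}P\Big)\frac t{2P}\ge\frac{2st}{P^2}.
\]
Averaging over $\eps$ removes the thresholds. Finally, the Gaussian average is at least $\sqrt{2/\pi}$ times the average over signs.
\end{proof}

Now let $d=2$, so that $N=(n-1)2^n$. Given $\mathcal J\subset\{1,\dots,n-1\}$, define for $\Delta\in\N$
\begin{gather*}
B_{j,\Delta}=\{\bk\in\Z^2:2^{j-\Delta}\le|k_1|\le2^{j+\Delta},\ |k_2|\le2^{n-j+\Delta}\},\\
U_\Delta=\bigcup_{j\in\mathcal J}B_{j,\Delta},\qquad\|v\|_*=\sup_{\Delta\in\N}2^{-\Delta/20}\|P_{U_\Delta}v\|_2 .
\end{gather*}
The next proof uses a random version of the Riesz products of Temlyakov \cite{Te95}.

\begin{lem}\label{riesz}
Let $2\le q\le n$, and let $T'\subset\Sigma_{4N}$ be finite with $\|v\|_q\le\sigma$ and $\|v\|_*\le\rho$ for $v\in T'$. Let $\Lambda\subset U_\Delta$ satisfy $\#(\Lambda\cap B_{j,\Delta})\le s_0:=320\Delta^32^n$ for $j\in\mathcal J$. Then, for every integer $g\ge1000\Delta$ and with an absolute constant $C$,
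\[
\E\max_{v\in T'}\Big|\sum_{\bk\in\Lambda}\gamma_\bk\hat v(\bk)\Big|\le Cg^3\sqrt N\big(q^{-1/2}\sigma+2^{-g/10}\rho\big).
\]
\end{lem}

\begin{proof}
Partition $\Lambda$ into sets $\Lambda_j\subset B_{j,\Delta}$, $j\in\mathcal J$. Let $Y_j$ be the real part of $\sum_{\bk\in\Lambda_j}\gamma_\bk e_\bk$; the imaginary parts are handled identically. From now on $j$ runs through the elements of $\mathcal J$ in one residue class modulo $g$. Put $\lambda=\sqrt{gs_0}$. Since $\lambda\sqrt n\lesssim g^2\sqrt N$, it suffices to prove
\begin{equation}\label{class}
\E\max_{v\in T'}\Big|\Big\langle v,\sum_jY_j\Big\rangle\Big|\lesssim\lambda\sqrt n\big(q^{-1/2}\sigma+2^{-g/10}\rho\big).
\end{equation}

\emph{Truncation.} Let $\varphi(t)=(2-|t|)_+-(1-|t|)_+$, and let $V_j$ be the Fourier multiplier with symbol
\[
\big[\varphi(k_1/2^{j+\Delta})-\varphi(k_1/2^{j-\Delta-1})\big]\,\varphi(k_2/2^{n-j+\Delta}).
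\]
The symbol is even, has values in $[0,1]$, equals $1$ on $B_{j,\Delta}$ and vanishes outside $B_{j,\Delta+1}$. Positivity of the Fej\'er kernel gives $\|V_j\|_{L_\infty\to L_\infty}\le18$. Let $\tilde Y_j=\max\{-\lambda,\min\{Y_j,\lambda\}\}$ and $\nu_j=V_j\tilde Y_j/(18\lambda)$. The $\nu_j$ are independent real polynomials with $|\nu_j|\le1$, and
\[
\sum_jY_j=18\lambda\sum_j\nu_j+Z,\qquad Z=\sum_jV_j(Y_j-\tilde Y_j).
\]
The summands of $Z$ have disjoint spectra in $U_{\Delta+1}$, and $Y_j(\bx)$ is Gaussian with variance at most $s_0$. Hence $\E\|Z\|_2^2\le ns_0e^{-g/2}$. Since $|\langle v,Z\rangle|\le2^{(\Delta+1)/20}\rho\|Z\|_2$, the contribution of $Z$ obeys \eqref{class}.

\emph{Products.} For fixed $h\in L_2$, the quantity $\langle\nu_j,h\rangle$ is an odd function of $(\gamma_\bk)$ with Lipschitz constant at most $\|V_jh\|_2/(18\lambda)$. Gaussian concentration \cite{LT} yields
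\begin{equation}\label{conc}
\big(\E|\langle\nu_j,h\rangle|^4\big)^{1/4}\le2^{-n/2}\|P_{B_{j,\Delta+1}}h\|_2 .
\end{equation}
For a non-empty set $A$ of indices let $\nu_A=\prod_{j\in A}\nu_j$ and $M_A=\sup_\bk(\E|\hat\nu_A(\bk)|^4)^{1/4}$. If $\max A=j$ and $\min A=j-w$, the spectrum of $\nu_A$ lies in
\begin{equation}\label{spec}
\{\bk:2^{j-\Delta-2}\le|k_1|\le2^{j+\Delta+2},\ |k_2|\le2^{n-j+w+\Delta+2}\}.
\end{equation}
By \eqref{conc}, $M_{\{j\}}\le2^{-n/2}$. Suppose that $A'=A\setminus\{j\}$ is non-empty, with maximum $i$. Condition on $\nu_{A'}$ and apply \eqref{conc} to $h=\nu_{A'}e_\bk$. By \eqref{spec}, at most $2^{n-(j-i)+2\Delta+7}$ coefficients of $\nu_{A'}$ enter the right-hand side. As $j-i\ge1000\Delta$, we get
\[
M_A\le2^{\Delta+4-(j-i)/2}M_{A'}\le2^{-0.495(j-i)}M_{A'}.
\]
By induction, $M_A\le2^{-n/2-0.495w}$.

\emph{The Riesz product.} Let $\tau=\sqrt{q/n}\le1$ and $\mu=\prod_j(1+\tau\nu_j)\ge0$. All $\nu_A$ have mean zero. Thus $\|\mu\|_1=1$ and
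\[
\|\mu\|_2^2\le\int\prod_j(1+\tau^2+2\tau\nu_j)\le(1+\tau^2)^n\le e^q,
\]
so that $\|\mu\|_{q'}\le\|\mu\|_2^{2/q}\le e$. Expanding the product gives
\[
\sum_j\nu_j=\frac{\mu-1}\tau-\sum_{w\ge g}R_w,\qquad R_w=\sum_{\max A-\min A=w}\tau^{\#A-1}\nu_A .
\]
The first term contributes at most $(e+1)\sigma\sqrt{n/q}$ when paired with $v$. For $w\ge g$, the set \eqref{spec} lies in $B_{j,2w}$ and has at most $2^{n+1.01w}$ elements. These sets are disjoint for different $j$, and at most $2^{w/1000}$ sets $A$ belong to a given pair $(j,w)$. Hence
\[
\E\|\hat R_w\|_{\ell_4}^4\le n\,2^{n+1.01w}\big(2^{-n/2-0.494w}\big)^4\le n\,2^{-n-4w/5}.
\]
Since $v\in\Sigma_{4N}$, we have $|\langle v,R_w\rangle|\le(4N)^{1/4}\|P_{U_{2w}}v\|_2\|\hat R_w\|_{\ell_4}$, where $\|P_{U_{2w}}v\|_2\le2^{w/10}\rho$. Therefore $\E\max_v|\langle v,R_w\rangle|\le\sqrt{2n}\,2^{-w/10}\rho$. Summing over $w\ge g$ proves \eqref{class}.
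\end{proof}

\subsection{Weighted Wiener spaces}

\begin{proof}[Proof of Proposition \ref{signs}]
Let $\sigma=2\max_{\eps\in\mathcal E}\sigma_m(f_\eps)_{L_q}$. A Hamming ball of radius $N/4$ has at most $2^Ne^{-N/8}$ elements. So $\mathcal E$ contains at least $e^{N/8}/2$ vectors with mutual Hamming distances at least $N/4$. For each of them choose $u\in f_\eps-\Sigma_m$ with $\|u\|_q\le\sigma$. This gives a set $T\subset\Sigma_{2N}$ with $\#T\ge e^{N/8}/2$, in which distinct $u,u'$ satisfy
\begin{equation}\label{sep}
|\hat u(\bk)-\hat u'(\bk)|=2\quad\text{for at least }N/4-2m\ge3N/16\text{ frequencies }\bk\in Q .
\end{equation}

\emph{The case $d\ge3$.} Let $G'$ be an independent copy of $G$ and $Z_u=\langle\re u,G\rangle+\langle\im u,G'\rangle$. Since $Q=-Q$, we have $\E|Z_u-Z_{u'}|^2=N^{-1}\|P_Q(u-u')\|_2^2\ge3/4$. Sudakov's minoration \cite{LT} and Lemma \ref{wick} give
\[
\sqrt N\lesssim\sqrt{\log\#T}\lesssim\E\max_{u\in T}Z_u\lesssim q^{-1/2}\sigma .
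\]

\emph{The case $d=2$.} Call $j\in\{1,\dots,n-1\}$ good for $u$ if $u$ has at most $160\Delta^32^n$ frequencies in $B_{j,\Delta}$ for every $\Delta\in\N$. A frequency lies in $B_{j,\Delta}$ for at most $3\Delta$ values of $j$. So the number of indices that are not good is at most
\[
\sum_{\Delta\ge1}\frac{3\Delta\cdot2N}{160\Delta^32^n}\le\frac{n-1}{16}.
\]
Replace $T$ by a largest subset whose elements have the same set $\mathcal J$ of good indices. Then $\log\#T\ge N/8-n\ge N/16$. The set $U_1$ contains all but at most $N/16$ elements of $Q$. By \eqref{sep}, distinct elements of $T$ therefore satisfy $\|u-u'\|_*\ge2^{-1/20}\sqrt{N/2}>\sqrt N/2$.

We next localize. For $l\in\N_0$ let
\[
\rho_l=2^{l-1}\sqrt N,\qquad h_l=\max_{u_0\in T}\log\#\{u\in T:\|u-u_0\|_*\le\rho_l\}.
\]
Then $h_0=0$, while $h_l\ge N/16$ for large $l$. Hence some $l\ge1$ satisfies
\begin{equation}\label{jump}
h_l-h_{l-1}\ge N/(32l^2).
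\end{equation}
Fix this $l$ and a maximizing $u_0$, and let $T'=\{u-u_0:u\in T,\ \|u-u_0\|_*\le\rho_l\}$. Put $s=4N$, $H_\Delta=300l^2\Delta^2$ and
\[
W_\Delta=\big\{2^{-\Delta/20}\rho_l^{-1}(\hat v(\bk))_{\bk\in U_\Delta}:v\in T'\big\}.
\]
Suppose that every $W_\Delta$ had a partition into at most $e^{s/H_\Delta}$ sets of diameter at most $1/2$. The common refinement would split $T'$ into at most $\exp(\sum_\Delta s/H_\Delta)<\exp(N/(32l^2))$ sets of $\|\cdot\|_*$-diameter at most $\rho_{l-1}$. Each of these has at most $e^{h_{l-1}}$ elements, which contradicts \eqref{jump}.

As $\#U_\Delta\le4^{\Delta+1}s$, Lemma \ref{shatter} therefore applies to some $W_\Delta$. The resulting set $\Lambda\subset U_\Delta$ lies in the spectrum of a difference $u-u_0$. Since all $j\in\mathcal J$ are good for $u$ and $u_0$, it satisfies the assumption of Lemma \ref{riesz}. The two lemmas give
\[
2^{\Delta/20}(l\Delta)^{-8}\rho_l\le Cg^3\big(q^{-1/2}\sigma+2^{-g/10}\rho_l\big)\qquad\text{for all }g\ge1000\Delta .
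\]
Take $g=K(l+\Delta)$ with a large absolute constant $K\in\N$. The last term is then absorbed by the left-hand side, and
\[
\sigma\gtrsim2^{l+\Delta/20}(l+\Delta)^{-19}\sqrt{qN}\gtrsim\sqrt{qN}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $n$ minimal with $N\ge32m$. Then $N\asymp m$, $n\asymp\log m$ and $\|f_\eps\|_{\SA}\le2^{nr}N^{1/\theta}$. Proposition \ref{signs}, used with the exponent $\min\{q,n\}$, gives
\[
\sigma_m(\SA)_{L_q}\gtrsim\min\{q,n\}^{1/2}\,2^{-nr}N^{\frac12-\frac1\theta}\asymp\min\{q,\log m\}^{1/2}m^{-a}(\log m)^{(d-1)r}.
\]

For $q\ge\log m$ the upper bound follows from \eqref{old}. For smaller $q$ we use Maurey's bound $\sigma_m(\ca)_{L_q}\le C\sqrt{q/m}$. It is obtained by drawing $m$ frequencies independently with probabilities $|\hat f(\bk)|/\|f\|_\ca$ and applying symmetrization and Khintchine's inequality. By \cite[Theorem 4.5]{MSU} we have $\sigma_m(\SA)_\ca\lesssim m^{1/2-a}(\log m)^{(d-1)r}$, where the error is measured in $\ca$. It remains to use $\sigma_{2m}(\SA)_{L_q}\le\sigma_m(\SA)_\ca\,\sigma_m(\ca)_{L_q}$.
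\end{proof}

\subsection{Besov-Sobolev spaces}
Upper bounds of the following type are known, see \cite{Te15} and \cite[Chapter 7]{DTU}. The new point is the lower bound for large $q$, including $q=\infty$.

\begin{cor}\label{besov}
Let $d\ge2$, $0<\theta\le2\le p<\infty$ and $r>\max\{\frac12,\frac1\theta-\frac12\}$. Then, uniformly in $2\le q\le\infty$,
\[
\sigma_m(S^r_{p,\theta}B)_{L_q}\asymp\min\{q,\log m\}^{1/2}\,m^{-r}(\log m)^{(d-1)(r+\frac12-\frac1\theta)}.
\]
For $r>1/2$, the same relation with $\theta=2$ holds for $S^r_pW$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{main} and the embedding $S^r_{p,\theta}B\hookrightarrow S_\theta^{r+1/2-1/\theta}\ca$ of \cite[Theorem 5.3]{MSU}. By the inequalities of Khintchine and Markov, at least half of all $\eps$ satisfy $\|f_\eps\|_{S^r_{p,\theta}B}\le C2^{n(r+1/2)}D^{1/\theta}$. Proposition \ref{signs} now gives the lower bound. For the last statement use $S^r_{p,2}B\hookrightarrow S^r_pW\hookrightarrow S^r_{2,2}B$.
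\end{proof}

\section{Sharp bounds for sampling recovery}

\subsection{Random points}
In this subsection $\bX=(\bx^1,\dots,\bx^m)$ consists of iid uniform points in $\T^d$.

\begin{theorem}\label{iid}
Let $d\ge1$, $0<\theta\le\infty$, $r>(1-1/\theta)_+$ and $\kappa=(1-(d-1)r/a)_+$. With probability at least $1-2/m$ we have
\begin{align}
\rad(\bX,\SA)_{L_2}&\asymp m^{-a}(\log m)^{\max\{(d-1)r,\,a\}},\label{rad2}\\
\rad(\bX,\SA)_{L_q}&\lesssim m^{-(a-b)}(\log m)^{(d-1)r+\kappa(a-b)},\qquad2\le q\le\infty.\label{radq}
\end{align}
\end{theorem}

The proof rests on a sampling inequality in which the logarithm multiplies only a norm built from single dyadic blocks. Fix $1<p\le2$ and $M\in\N$. Let $\mathcal T=\mathcal T([-M,M]^d)$ and $L=\log(8mM)$, and fix weights $\pi_\bk>0$ with $\sum_\bk\pi_\bk\le1$. For $f\in\mathcal T$ put
\[
[f]_1=\Big(\sum_\bk\pi_\bk^{1-p}|\hat f(\bk)|^p\Big)^{1/p},\qquad[f]_2=\Big(\sum_\bs4^{|\bs|/p'}\|\hat f\|^2_{\ell_p(I_\bs)}\Big)^{1/2}.
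\]
H\"older's inequality gives $\|f\|_\infty\le[f]_1$ and $\|Sf\|_\infty\le[f]_2$.

\begin{prop}\label{ineq}
There is $C=C(d,p)$ such that, with probability at least $1-e^{-L}$, all $f\in\mathcal T$ satisfy
\[
m\|f\|_2^2\le C\Big(\sum_{i=1}^m|f(\bx^i)|^2+[f]_1^2+L[f]_2^2\Big).
\]
\end{prop}

We will approximate $f$ at all amplitudes and pay for every step from one strongly convex potential. This idea is related to Talagrand's ellipsoid theorem \cite{Ta}, to the work of Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT}, and to the descent and compression arguments of \cite{BIK1,BIK2}. Our gain comes from measuring the error by the square function, for which few test functionals suffice.

\begin{lem}\label{tests}
There is a set $\Xi$ of at most $e^{CL}$ real-linear functionals on $\mathcal T$ with
\[
\|Sh\|_\infty\le\max_{\xi\in\Xi}\xi(h)\le C\big(L^{-1/2}[h]_1+[h]_2\big),\qquad h\in\mathcal T,
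\]
where $C=C(d,p)$.
\end{lem}

\begin{proof}
Let $\ell\le e^{dL}$ be the number of blocks meeting $[-M,M]^d$. Identify $\C^\ell$ with the Euclidean space $\mathbb R^{2\ell}$ and put $\pi(I_\bs)=\sum_{\bk\in I_\bs}\pi_\bk$. Call $v\in\C^\ell$ admissible if $v=v'+v''$ with
\[
\|v'\|_{\ell_2}\le3,\qquad\|v''\|_{\ell_2}\le6\sqrt\ell,\qquad\Big(\sum_\bs\pi(I_\bs)|v''_\bs|^{p'}\Big)^{1/p'}\le C_pL^{-1/2}.
\]
Let $\sqrt L\,v$ be a standard Gaussian vector and $z$ a unit vector. Take $v'=(v\cdot z)z$, which is independent of $v''=v-v'$. We have $2\le v\cdot z\le3$ with probability at least $e^{-CL}$. By Markov's inequality, the conditions on $v''$ hold with probability at least $1/2$ if $C_p$ is large.

The unit sphere has a $(3+6\sqrt\ell)^{-1}$-net of at most $(19\sqrt\ell)^{2\ell}$ points. Draw $\lceil e^{C'L}\rceil$ independent copies of $v$, with $C'$ large, and keep the admissible ones. By a union bound, with positive probability each point $z$ of the net has a kept $v$ with $v\cdot z\ge2$. Then each unit vector $z$ has a kept $v$ with $v\cdot z\ge1$.

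Let $\Xi$ consist of the functionals $h\mapsto2\re\sum_\bs\bar v_\bs h_\bs(\bx)$, where $v$ is kept and $\bx$ lies in the uniform grid of $(7dM)^d$ points. Bernstein's inequality, applied to $\sum_\bs\bar z_\bs h_\bs$ for unit vectors $z$, shows that $\|Sh\|_\infty$ is at most twice the maximum of $Sh$ on this grid. This proves the left inequality. The right one follows from H\"older's inequality, applied separately to $v'$ and $v''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
We fix $0<\delta\le1$ at the end of the proof. No constant below depends on it. Put
\[
\Psi_0(h)=\delta m\|h\|_2^2+[h]_1^2+L[h]_2^2,\qquad h\in\mathcal T .
\]
The $\ell_p$ norm satisfies $\|\frac{x+y}2\|^2+(p-1)\|\frac{x-y}2\|^2\le\frac12(\|x\|^2+\|y\|^2)$, see \cite{BCL}. Suppose that $\Psi-\Psi_0$ is convex and $g$ minimizes $\Psi$ on a convex set $\mathcal K$. Comparing $g$ with $(g+h)/2$ gives
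\begin{equation}\label{convex}
\Psi(h)\ge\Psi(g)+\tfrac{p-1}2\Psi_0(h-g),\qquad h\in\mathcal K .
\end{equation}
Let $J=\lceil\log_2m\rceil$, $\eps_j=2^{-j}L^{-1/2}$ and $\lambda_j=\delta^{-1/4}\eps_j$ for $0\le j\le J$.

\emph{Step 1: a procedure.} There are rounds $j=0,\dots,J$, each consisting of the slots $(j,1),\dots,(j,m)$. A \emph{script} attaches to each slot a finite, possibly empty, list of elements of $\Xi$, called instructions. We start with $\Psi=\Psi_0$, $\mathcal K=\mathcal T$ and all indices $i$ unmarked. At every moment $g$ denotes the minimizer of the current $\Psi$ on the current $\mathcal K$. In slot $(j,i)$ we do the following.
\begin{enumerate}
\item[(a)] For each instruction $\xi$ of the slot in turn, intersect $\mathcal K$ with $\{h:\xi(h-g)\ge\eps_j\}$. An instruction that would make $\mathcal K$ empty is ignored.
\item[(b)] Let $g_{j,i}$ be the current $g$ and $A_{j,i}=\{\bx:|g_{j,i}(\bx)|>\lambda_j\}$. If $i$ is unmarked and $\bx^i\in A_{j,i}$, mark $i$ and add $|h(\bx^i)|^2$ to $\Psi(h)$.
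\end{enumerate}
Let $H_j$ and $K_j$ be the numbers of marks and of instructions in rounds $0,\dots,j$. Let $\alpha_j=\min_i|A_{j,i}|$.

\emph{Step 2: a union bound.} We claim that, with probability at least $1-e^{-L}$,
\begin{equation}\label{event}
m\alpha_j\le3H_j+CL(K_j+1)\qquad\text{for all scripts and all }j .
\end{equation}
Fix a script. The history at a given slot consists of the outcomes of the earlier tests in (b) and the positions of the marked points. It determines $A_{j,i}$. Given the history, an unmarked point $\bx^i$ is uniform on the complement of $\bigcup_{l<j}A_{l,i}$. For unmarked $i$, the conditional probability $p_{j,i}$ of a mark in slot $(j,i)$ is therefore at least $|A_{j,i}\setminus\bigcup_{l<j}A_{l,i}|$. Summing over the indices still unmarked after round $j$ gives
\[
\Pi_j:=\sum_{l\le j}\sum_ip_{l,i}\ge(m-H_j)\alpha_j\ge m\alpha_j-H_j .
\]
Since $e^{y/2}(1-y+y/e)\le1$ for $0\le y\le1$, successive conditioning yields $\E\exp(\Pi_j/2-H_j)\le1$. Hence $m\alpha_j>3H_j+2t$ has probability at most $e^{-t}$. This event depends on the script only through rounds $0,\dots,j$. There are at most $((J+1)m\#\Xi)^K\le e^{C_1LK}$ scripts with $K$ instructions. Taking $t=(C_1+3)L(K+1)$ and summing over $K\ge0$ and $j\le J$ proves the claim.

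\emph{Step 3: the script of $f$.} Assume \eqref{event} and let $f\in\mathcal T$. By homogeneity we may suppose that
\begin{equation}\label{norm}
\Psi_0(f)+\sum_i|f(\bx^i)|^2=1 .
\end{equation}
We write a script while running it. In part (a) of slot $(j,i)$, as long as $\|S(f-g)\|_\infty>\eps_j$, we issue an instruction $\xi$ with $\xi(f-g)\ge\eps_j$. It exists by Lemma \ref{tests}. Then $f\in\mathcal K$ and $\Psi(f)\le1$ at all times.

As $\Psi$ increases and $\mathcal K$ decreases, \eqref{convex} telescopes. Thus every chronological sequence $g^0,g^1,\dots$ of minimizers, which may be followed by $f$ as its last term, satisfies
\begin{equation}\label{budget}
\sum_l\Psi_0(g^{l+1}-g^l)\le\frac2{p-1}.
\end{equation}
If an instruction of round $j$ changes $g$ to $g'$, then $\xi(g'-g)\ge\eps_j$, and Lemma \ref{tests} gives $\Psi_0(g'-g)\ge cL\eps_j^2$. In particular the script is finite. If a mark in slot $(j,i)$ changes $g$ to $g'$, then by \eqref{convex} the minimum of $\Psi$ grows by at least
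\[
\tfrac{p-1}2|g'(\bx^i)-g(\bx^i)|^2+|g'(\bx^i)|^2\ge c\lambda_j^2 .
\]
This minimum always lies in $[0,1]$. Since $\eps_j$ and $\lambda_j$ decay geometrically, we obtain $\sum_jL\eps_j^2(K_j+1)\le C$ and $\sum_j\lambda_j^2H_j\le C$. Now \eqref{event} yields
\begin{equation}\label{alpha}
m\sum_j\lambda_j^2\alpha_j\le C\delta^{-1/2}.
\end{equation}

\emph{Step 4: the level sets of $f$.} Let $g_j$ be one of the $g_{j,i}$ with $|A_{j,i}|=\alpha_j$. Put $g_{J+1}=f$ and $z_j=\|g_{j+1}-g_j\|_2$. By \eqref{budget}, $\sum_jz_j^2\le C/(\delta m)$. By construction $\|S(g_{j+1}-g_j)\|_\infty\le2\eps_j$, so \eqref{LP} gives
\[
\eps_j^{-1/2}\|f-g_j\|_4\le C\sum_{l\ge j}2^{-(l-j)/2}z_l^{1/2}.
\]
Young's convolution inequality in $\ell_4$ implies
\begin{equation}\label{four}
m\sum_j\lambda_j^{-2}\|f-g_j\|_4^4\le Cm\delta^{1/2}\sum_jz_j^2\le C\delta^{-1/2}.
\end{equation}
Moreover, $|\{|f|>2\lambda_j\}|\le\alpha_j+\lambda_j^{-4}\|f-g_j\|_4^4$ and
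\[
\|f\|_2^2\le4\lambda_J^2+16\sum_j\lambda_j^2\,|\{|f|>2\lambda_j\}|+\lambda_0^{-2}\|f\|_4^4 .
\]
Here $m\lambda_J^2\le\delta^{-1/2}$, and $\|f\|_4^4\le C\eps_0^2/(\delta m)$ by \eqref{LP} and \eqref{norm}. Together with \eqref{alpha} and \eqref{four} this gives $m\|f\|_2^2\le C_2\delta^{-1/2}$ with some $C_2\ge1$.

Choose $\delta=(2C_2)^{-2}$. Then $\delta m\|f\|_2^2\le1/2$, so the other terms in \eqref{norm} add up to at least $1/2$. The assertion follows with $C=1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
Let $\rho$ be the right-hand side of \eqref{rad2}. Put $\gamma=r-(1-1/\theta)_+$ and $M=\lceil m^{a/\gamma}\rceil$, so that $L\asymp\log m$. Let $\|F\|_{\SA}\le1$, $F|_\bX=0$ and $f=P_{[-M,M]^d}F$. H\"older's inequality gives, as in the proof of \cite[Lemma 4.6]{MSU},
\begin{equation}\label{tail}
\|F-f\|_\infty\le\|F-f\|_\ca\lesssim M^{-\gamma}\le m^{-a}.
\end{equation}

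If $\theta>1$, let $p=\min\{\theta,2\}$ and $\tau=1$. If $\theta\le1$, let $\tau=(\frac1p-\frac12)/(\frac1\theta-\frac12)$, with $p>1$ so close to $1$ that $\tau a>1/2$. This is possible because $r>0$. Put
\[
\rho_j=2^{-jr}N_j^{\frac12-\frac1\theta}\asymp N_j^{-a}(j+1)^{(d-1)r},\qquad\rho_j'=\max\{\rho_j,2^{-ja}\}.
\]
Let $\nu\ge\|f\|_2$. By H\"older's inequality, $\|\hat f\|_{\ell_p(Q_j)}\lesssim2^{-jr\tau}\nu^{1-\tau}$ if $\theta\le2$, and $\|\hat f\|_{\ell_2(Q_j)}\lesssim\rho_j$ if $\theta>2$. Together with the comparison of $\ell_p$ and $\ell_2$ on $Q_j$ and on $I_\bs$, this gives
\begin{align}
N_j^{1/p'}\|\hat f\|_{\ell_p(Q_j)}&\lesssim N_j^{1/2}\nu\min\{1,\rho_j/\nu\}^\tau,\label{A}\\
2^{j/p'}\Big(\sum_{|\bs|=j}\|\hat f\|_{\ell_p(I_\bs)}^2\Big)^{1/2}&\lesssim2^{j/2}\nu\min\{1,\rho'_j/\nu\}^\tau.\label{B}
\end{align}
Since $\tau a>1/2$, the right-hand side of \eqref{A} is at most $C2^{-c|j-n|}N_n^{1/2}\nu$ whenever $\nu\ge\rho_n$. Likewise, that of \eqref{B} is at most $C2^{-c|j-n'|}2^{n'/2}\nu$ whenever $\nu\ge\rho'_{n'}$.

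For a small constant $\eta>0$, choose $n$ and $n'$ maximal with $N_n\le\eta m$ and $2^{n'}\le\eta m/L$. Let $\pi_\bk=c'2^{-c|j-n|}/N_j$ on $Q_j$, with $c'$ so small that $\sum\pi_\bk\le1$. If $\nu:=\|f\|_2\ge\max\{\rho_n,\rho'_{n'}\}$, summation over $j$ gives $[f]_1^2+L[f]_2^2\le C\eta m\nu^2$. Proposition \ref{ineq} and \eqref{tail} then show that $\nu^2\le Cm^{-2a}+C\eta\nu^2$. For small $\eta$ this means $\nu\lesssim m^{-a}$. So in every case
\[
\|F\|_2\lesssim m^{-a}+\rho_n+\rho'_{n'}\lesssim m^{-a}\big(L^{(d-1)r}+L^a+L^{(d-1)r-(d-2)a}\big)\lesssim\rho .
\]

For \eqref{radq} choose instead $n$ with $N_n\asymp m/L^\kappa$, so that $\rho_n\asymp\rho$. Summing \eqref{A} with $\nu=C\rho$ and using \eqref{tail} gives $\|F\|_\infty\lesssim N_n^{1/2}\rho$. Hence $\|F\|_q\le\|F\|_2^{2/q}\|F\|_\infty^{1-2/q}\lesssim N_n^b\rho$, which is \eqref{radq}.

It remains to prove the lower bound in \eqref{rad2}. Let $n$ be minimal with $N_n\ge2m$, and let $\mathcal Z=\{f\in\mathcal T(Q_n):f|_\bX=0\}$. An extreme point $f$ of $\{f\in\mathcal Z:\|\hat f\|_{\ell_\infty}\le1\}$ has at least $N_n-m$ coefficients of modulus one. Indeed, any $m+1$ frequencies support a non-zero element of $\mathcal Z$. So, for \emph{every} set of $m$ points,
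\begin{equation}\label{gelfand}
\rad(\bX,\SA)_{L_2}\gtrsim\rho_n\asymp m^{-a}(\log m)^{(d-1)r}.
\end{equation}
Next split $\T$ into $P=\lceil4m/\log m\rceil$ equal intervals. Each of them misses all first coordinates $x^i_1$ with probability at least $m^{-1/2}$. Occupancy numbers are negatively associated, so all intervals are hit with probability at most $(1-m^{-1/2})^P\le1/m$. Fix a non-zero $\psi\ge0$ in $C_c^\infty(0,1)$, and let $\psi_P$ be the $1$-periodization of $\psi(P\,\cdot)$. On an empty interval, a translate of $\psi_P(x_1)$ vanishes on $\bX$. Its $L_2$ norm is $cP^{-1/2}$ and its $\SA$ norm is at most $CP^{r-1+1/\theta}$. The radius is therefore at least $cP^{-a}\asymp m^{-a}(\log m)^a$.
\end{proof}

\subsection{Sampling widths}
The lower bounds in the next result are known, see \cite{Mo} and \cite[Section 6.1]{MSU}. We include their short proofs.

\begin{cor}\label{widths}
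Let $d\ge2$, $0<\theta\le\infty$ and $r>(1-1/\theta)_+$.
\begin{enumerate}
\item[(i)] If $(d-2)r\ge\frac1\theta-\frac12$, then $\varrho_m(\SA)_{L_2}\asymp m^{-a}(\log m)^{(d-1)r}$. If also $\theta\le2$, then $\varrho_m(\SA)_{L_\infty}\asymp m^{1/2-a}(\log m)^{(d-1)r}$.
\item[(ii)] If $\theta\le2<q<\infty$, $r-1>(1-\frac1\theta)_+$ and $(d-2)(r-1)\ge\frac1\theta-\frac12$, then
\[
\varrho_m(\SA)_{L_q}\asymp m^{-(r+\frac1\theta+\frac1q-1)}(\log m)^{(d-1)(r-\frac12+\frac1q)}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The condition in (i) means $\kappa=0$, so the upper bounds follow from Theorem \ref{iid}.

For (ii), fix $\bX$ satisfying \eqref{rad2} for both $r$ and $r-1$. Let $M$ be as in \eqref{tail} and $h=1/(2M)$. We sample at the $2^dm$ points $\bX+h\{0,1\}^d$. Let $F$ vanish there, with $\|F\|_{\SA}\le1$. For $u\subset\{1,\dots,d\}$ consider the mixed difference quotient of $F$ given by the multiplier $\prod_{i\in u}h^{-1}(e^{2\pi\mathrm ihk_i}-1)$. It vanishes on $\bX$ and has norm at most $(2\pi)^d$ in $S^{r-1}_\theta\ca$. On $[-M,M]^d$ the multiplier has modulus at least $\prod_{i\in u}|k_i|$. Thus $f=P_{[-M,M]^d}F$ satisfies
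\[
\|f\|_2\lesssim m^{-a}(\log m)^{(d-1)r},\qquad\|f\|_{S^1_2\ca}\lesssim m^{1-a}(\log m)^{(d-1)(r-1)}.
\]
The Sobolev embedding $S^b_2\ca=S_2^bW\hookrightarrow L_q$, see \cite[Section 3.4]{DTU}, and H\"older's inequality give $\|f\|_q\lesssim\|f\|_2^{1-b}\|f\|_{S_2^1\ca}^b$. With \eqref{tail} this proves the upper bound.

The lower bound in $L_2$ is \eqref{gelfand}. For the others let $\theta\le2$, take $n$ and $\mathcal Z$ as there, and let $\Pi$ be the orthogonal projection onto $\mathcal Z$. Every $f\in\mathcal Z$ has $\|f\|_{\SA}\le\|f\|_2/\rho_n$. Put $\mathcal D_{U,\bx}=\sum_{\bk\in U}e_\bk(\cdot-\bx)$. Computing the trace of $\Pi$ gives
\[
\int\|\Pi\mathcal D_{Q_n,\bx}\|_2^2\,d\bx=\sum_{|\bs|=n}\int\|\Pi\mathcal D_{I_\bs,\bx}\|_2^2\,d\bx=\dim\mathcal Z\ge N_n/2 .
\]
So some $f\in\mathcal Z$ with $\|f\|_2=1$ has $\|f\|_\infty^2\ge N_n/2$. Another one has $|\langle f,\mathcal D_{I_\bs,\bx}\rangle|^2\ge2^{n-1}$ for some $\bs$ and $\bx$. Since $\|\mathcal D_{I_\bs,\bx}\|_{q'}\lesssim2^{n/q}$ for $q<\infty$, the latter satisfies $\|f\|_q\gtrsim2^{nb}$. This gives the lower bounds $N_n^{1/2}\rho_n$ and $2^{nb}\rho_n$, as claimed.
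\end{proof}

Finally, we show that the rate in Corollary \ref{widths}(i) cannot hold for all $r$. The proof uses Szemer\'edi's cube argument. Cubes are a classical obstruction for $\Lambda(p)$ sets, see Fournier and Pigno \cite{FP}.

\begin{prop}\label{cube}
Let $d\ge1$, $0<\theta<2$, $r>(1-1/\theta)_+$ and $c_\theta=\frac12-\log_2\|1+e_1\|_{L_\theta(\T)}>0$. Then
\[
\varrho_m(\SA)_{L_2}\gtrsim m^{-a}(\log m)^{c_\theta}.
\]
\end{prop}

For example, $c_1=\log_2(\pi/\sqrt8)>0.15$. If $(d-1)r<c_\theta$, the sampling widths thus have a larger order than the Gelfand widths, which behave like $m^{-a}(\log m)^{(d-1)r}$, see \cite[Section 6.1]{MSU}.

\begin{proof}
Given $m$ points, choose a prime $P\in[2m,4m]$. Let $E_0\subset\Z_P$ be the set of those $j$ for which $[j/P,(j+1)/P)$ contains no first coordinate. Then $\#E_0\ge P/2$. Put $\ell=\lfloor\log_2\log_2P\rfloor-3$ and $\phi=|1+e_1|^\theta$. Since $\phi$ is H\"older continuous, Jackson's theorem gives a trigonometric polynomial $\tilde\phi\ge\phi$ of degree $K\le\ell^C$ with $\int\tilde\phi\le(1+1/\ell)\int\phi$.

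We choose $\alpha_1,\dots,\alpha_\ell\in\Z_P$ successively, with two requirements. There is no non-trivial relation $\sum n_i\alpha_i=0$ with $|n_i|\le K$, and the sets $E_i=E_{i-1}\cap(E_{i-1}-\alpha_i)$ satisfy $\#E_i\ge2P\cdot4^{-2^i}$. At step $i$, the first requirement excludes at most $(2K+1)^\ell\le P^{3/4}\le\#E_{i-1}/2$ values. Since
\[
\sum_{\alpha\in\Z_P}\#\big(E_{i-1}\cap(E_{i-1}-\alpha)\big)=(\#E_{i-1})^2,
\]
some remaining value gives $\#E_i\ge(\#E_{i-1})^2/(2P)$, as required.

Take $j\in E_\ell$ and $\psi_P\ge0$ as in the proof of Theorem \ref{iid}. The function
\[
f(\bx)=\sum_{u\subset\{1,\dots,\ell\}}\psi_P\Big(x_1-\frac{j+\sum_{i\in u}\alpha_i}P\Big)
\]
vanishes at all $m$ points, and $\|f\|_2^2\gtrsim2^\ell/P$. Its Fourier coefficients satisfy
\[
|\hat f(k,0,\dots,0)|^\theta=P^{-\theta}|\hat\psi(k/P)|^\theta\prod_i\phi(k\alpha_i/P).
\]
By the first requirement, the sum of $\prod_i\tilde\phi(k\alpha_i/P)$ over any $P$ consecutive integers $k$ equals $P(\int\tilde\phi)^\ell\le eP(\int\phi)^\ell$. As $\hat\psi$ decays rapidly, $\|f\|_{\SA}\lesssim P^{r-1+1/\theta}(\int\phi)^{\ell/\theta}$. Therefore
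\[
\|f\|_2/\|f\|_{\SA}\gtrsim P^{-a}2^{\ell c_\theta}\asymp m^{-a}(\log m)^{c_\theta}.\qedhere
\]
\end{proof}

\end{document}
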